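\documentclass[10pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{definition}[1][Definition]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\F{{\mathcal F}}
\def\I{{\mathcal I}}
\def\one{{\mathbf 1}}

\title{A Short Proof of the $L^1$ Subsequence Theorem for Weighted Averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
LaVictoire showed that if the Fourier transforms of a sequence of probability measures on $\Z$ tend to 0 locally uniformly on $(0,1)$, then along some subsequence the weighted ergodic averages obey a weak type $(1,1)$ maximal inequality and converge almost everywhere for all integrable functions. We give a short, self-contained proof, based on the level sets of one auxiliary function produced by the filling scheme. It needs no Calder\'on-Zygmund decomposition, covering lemma or transference, and it applies to actions of any countable group.
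\end{abstract}

\section{Introduction}
If $T_nf$ converges in $L^1$ for every $f$, then each $f$ has its own subsequence along which the convergence holds almost everywhere. It is a more delicate matter to find one subsequence that serves for all $f$ at once. Kostyukovsky and Olevskii \cite{KO} did this for nonnegative approximate identities on $\R$; our subject is the corresponding problem in ergodic theory.

By a dynamical system $(X,\F,m,\tau)$ we mean a $\sigma$-finite measure space with an invertible measure-preserving transformation. For $\nu\in\ell^1(\Z)$, write
\[
\nu f(x):=\sum_{j\in\Z}\nu(j)f(\tau^jx),\qquad \hat\nu(\gamma):=\sum_{j\in\Z}\nu(j)e^{2\pi ij\gamma}.
\]
\begin{definition}
Following \cite{L}, probability measures $\mu_n$ on $\Z$ are said to have \emph{asymptotically trivial transforms} if $\sup_{\gamma\in K}|\hat\mu_n(\gamma)|\to0$ for each compact $K\subset(0,1)$.
\end{definition}
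Under this hypothesis, Bellow, Jones and Rosenblatt \cite{BJR} found a subsequence along which $\mu_nf$ converges a.e.\ whenever $f\in L^q$ with $q>1$. The endpoint $q=1$ was settled by LaVictoire (\cite{L}, Theorem 1.3 and Corollary 1.4). We give a simpler proof of his two statements, in the following form.

\begin{theorem}
\label{weakmax}
Let $\{\mu_n\}$ have asymptotically trivial transforms. There is a subsequence $\{n_k\}$ such that in every dynamical system, for all $f\in L^1(X)$ and $\lambda>0$,
\[
m\{x:\sup_k|\mu_{n_k}f(x)|>\lambda\}\leq 12\lambda^{-1}\|f\|_1.
\]
\end{theorem}
Taking $X=\Z$ with counting measure and $\tau x=x-1$ gives the inequality for $\sup_k|\varphi\ast\mu_{n_k}|$, $\varphi\in\ell^1(\Z)$, which is the form stated in \cite{L}.

\begin{corollary}
\label{l1result}
Along the same subsequence, $\mu_{n_k}f$ converges a.e.\ for every dynamical system and every $f\in L^1(X)$. If $m(X)=1$, the limit is the conditional expectation $\E(f|\I)$ on the $\sigma$-algebra of invariant sets.
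\end{corollary}

The proof in \cite{L}, the only earlier one known to us, performs a Calder\'on-Zygmund decomposition on $\Z$, smooths each $\mu_{n_k}$ by an auxiliary average, and estimates the smoothed part through the cancellation of the bad functions and the remainder in $\ell^2$. Convergence then comes from the theorem of \cite{BJR} and the Conze principle. We work directly on $X$, and obtain what we need from one pointwise inequality, (\ref{super}) below. Beyond basic integration theory, the only outside fact used is the spectral theorem for a unitary operator.

The geometry of $\Z$ plays no part in our argument, so it proves more. Let $\Gamma$ be a countable group and $\nu\in\ell^1(\Gamma)$. For a measure-preserving action of $\Gamma$ on a $\sigma$-finite space, put $\nu f(x):=\sum_s\nu(s)f(sx)$, and let $\|\nu\|_*\leq\|\nu\|_1$ be the supremum, over all such actions, of the norm of this operator on $L^2$. For abelian groups, $\|\nu\|_*=\|\hat\nu\|_\infty$.

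\begin{theorem}
\label{groups}
Let $\mu_n$ be probability measures on a countable group $\Gamma$, with $\|\mu_n-\delta_t\ast\mu_n\|_*\to0$ for each $t\in\Gamma$. Then there is a subsequence for which the conclusions of Theorem \ref{weakmax} and Corollary \ref{l1result} hold in every measure-preserving action of $\Gamma$.
\end{theorem}
The case of finitely generated abelian groups was noted in \cite{L}.

\section{Maximal Inequality: Level Sets of the Filling Scheme}
To prove Theorem \ref{weakmax}, we attach to $f\geq0$ a function $u\geq0$, and split $f$ according to whether $u$ is low, intermediate or high. The low part is at most 1 plus the coboundary of a bounded function, and the Fourier hypothesis makes the averages of that coboundary small. The intermediate parts for different $k$ are disjoint. The high part is almost out of reach from the points where $u=0$.

The use of three ranges, with a trivial $L^1$ bound in the middle one, is taken from \cite{L}, where it is credited to a suggestion of Christ. Deducing a weak $L^1$ bound from an $L^2$ estimate goes back to Fefferman \cite{F} and Christ \cite{C}; see also \cite{UZ} and \cite{C2}. The function $u$ is classical as well: it belongs to the filling scheme of Chacon and Ornstein \cite{CO}, it is the odometer of the divisible sandpile \cite{LP}, and Lemma \ref{fill} is a form of Hopf's maximal lemma, proved in the manner of Garsia \cite{G}. Ouyang, Spector and Stockdale \cite{OSS} recently used a continuous analogue of $u$ in place of the Calder\'on-Zygmund decomposition for the Riesz transforms; see also \cite{SS}. What we add is to build $u$ from a kernel that charges every point of the group, and to cut $f$ along the level sets of $u$.

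\medskip
Fix a probability measure $p$ on $\Z$ with $p(j)>0$ for all $j$, and write $Pf:=\sum_jp(j)f\circ\tau^j$. Since $|\hat\mu_n|\leq1$, and $1-\hat p$ is continuous and vanishes at 0 and 1, the hypothesis gives
\[
\epsilon_n:=\|\hat\mu_n(1-\hat p)\|_\infty\to0.
\]
By the spectral theorem for $h\mapsto h\circ\tau$ (on $X=\Z$, by Parseval's identity),
\begin{equation}
\label{ltwo}
\|\mu_n(h-Ph)\|_2\leq\epsilon_n\|h\|_2\qquad\text{for all }h\in L^2(X).
\end{equation}

We choose the subsequence together with heights $1=M_1<M_2<\cdots$. Given $M_k$, take $n_k>n_{k-1}$ so large that the first inequality below holds, and then $M_{k+1}>M_k$ so large that the second does:
\begin{equation}
\label{choice}
\epsilon_{n_k}M_k\leq2^{-k},\qquad \|\eta_k\|_1\leq2^{-k},\qquad\text{where }\eta_k:=\mu_{n_k}\one_{\{j:\,p(j)<1/M_{k+1}\}}.
\end{equation}
The second choice is possible because $\{j:p(j)<1/M\}$ decreases to the empty set as $M\to\infty$. None of these choices depends on the dynamical system.

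\begin{lemma}
\label{fill}
For each nonnegative $f\in L^1(X)$ there is a measurable $u:X\to[0,\infty]$ such that $m\{u>0\}\leq\|f\|_1$ and
\begin{equation}
\label{super}
f+Pu\leq1+u.
\end{equation}
\end{lemma}
\begin{proof}
Set $u_0:=0$ and $u_{i+1}:=\max(f+Pu_i-1,\,0)$. By induction, the $u_i$ are integrable and increase with $i$; call their limit $u$. The definition gives
\[
u_{i+1}+\one_{\{u_{i+1}>0\}}\;\leq\; f+Pu_i\;\leq\;1+u_{i+1}.
\]
Integrating the left inequality and using $\int Pu_i=\int u_i\leq\int u_{i+1}$, we get $m\{u_{i+1}>0\}\leq\|f\|_1$. Now let $i\to\infty$ in this bound and in the right inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weakmax}]
Replacing $f$ by $3|f|/\lambda$, it is enough to show that $m\{\sup_k\mu_{n_k}f>3\}\leq4\|f\|_1$ for $f\geq0$. Take $u$ from the lemma, let $E:=\{u>0\}$, and for each $k$ write
\[
f=f\one_{\{u\leq M_k\}}+f\one_{\{M_k<u\leq M_{k+1}\}}+f\one_{\{u>M_{k+1}\}}.
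\]

\emph{The low part.} Let $v_k:=\min(u,M_k)$. Then
\begin{equation}
\label{low}
f\one_{\{u\leq M_k\}}\leq1+v_k-Pv_k.
\end{equation}
Indeed, where $u\leq M_k$ this follows from (\ref{super}), since $v_k=u$ there and $Pv_k\leq Pu$. Elsewhere the left side is 0, while $v_k=M_k\geq Pv_k$. Hence $\mu_{n_k}(f\one_{\{u\leq M_k\}})\leq1+r_k$, where $r_k:=\mu_{n_k}(v_k-Pv_k)$. As $0\leq v_k\leq M_k\one_E$, (\ref{ltwo}) and (\ref{choice}) give
\[
\|r_k\|_2^2\leq\epsilon_{n_k}^2M_k^2\,m(E)\leq4^{-k}\|f\|_1.
\]

\emph{The high part.} If $x\notin E$, then (\ref{super}) gives $p(j)u(\tau^jx)\leq Pu(x)\leq1$ for every $j$. So $u(\tau^jx)>M_{k+1}$ forces $p(j)<1/M_{k+1}$, and therefore
\[
\mu_{n_k}(f\one_{\{u>M_{k+1}\}})(x)\leq\eta_kf(x).
\]

\emph{The intermediate part.} The sets $\{M_k<u\leq M_{k+1}\}$ are disjoint and $\sum_k\|\eta_k\|_1\leq1$, so the function
\[
w:=\sum_k\Big(\mu_{n_k}(f\one_{\{M_k<u\leq M_{k+1}\}})+\eta_kf\Big)
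\]
has integral at most $2\|f\|_1$.

Altogether, $\mu_{n_k}f\leq1+r_k+w$ outside $E$, for every $k$. By Chebyshev's inequality,
\[
m\{\sup_k\mu_{n_k}f>3\}\leq m(E)+\sum_k\|r_k\|_2^2+\|w\|_1\leq4\|f\|_1.
\]
\end{proof}

\begin{remark}
The argument of \cite{L} also covers complex measures with $\|\mu_n\|_1\leq1$, and so does ours. Use $|\mu_{n_k}|$ in the definitions of $\eta_k$ and $w$. For the low part $f_k:=f\one_{\{u\leq M_k\}}$, run the iteration of Lemma \ref{fill} with $f_k$ in place of $f$. By (\ref{low}) and induction, the iterates stay below $v_k$. Their limit $v$ thus satisfies $0\leq v\leq v_k$ and $v=\max(f_k+Pv-1,0)$, so that
\[
f_k=\min(f_k+Pv,1)+(v-Pv).
\]
Hence $|\mu_{n_k}f_k|\leq1+|\mu_{n_k}(v-Pv)|$, and the last term obeys the same $L^2$ bound as $r_k$. This gives the maximal inequality for $f\geq0$. Splitting a general $f$ into four nonnegative pieces changes only the constant.
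\end{remark}

\section{Pointwise Convergence: A Dense Class}
In this section we deduce Corollary \ref{l1result} by the usual density argument. Let $D$ consist of the functions $g=h_0+h-Ph$, where $h_0,h\in L^2(X)$ and $h_0$ is invariant. By (\ref{ltwo}) and (\ref{choice}), $\sum_k\|\mu_{n_k}(h-Ph)\|_2^2<\infty$, so $\mu_{n_k}g\to h_0$ a.e. Moreover, $D$ is dense in $L^2(X)$. For if $\psi\perp D$, then
\[
0=2\,\mathrm{Re}\,\langle\psi,\psi-P\psi\rangle=\sum_jp(j)\|\psi-\psi\circ\tau^j\|_2^2,
\]
so $\psi$ is invariant; it then lies in $D$, and must be 0.

Suppose that $m(X)=1$, the setting of \cite{BJR} and \cite{L}. Then $D$ is dense in $L^1(X)$, and $h_0=\E(g|\I)$. For $f\in L^1(X)$ and $g\in D$ we have, almost everywhere,
\[
\limsup_k|\mu_{n_k}f-\E(f|\I)|\leq\sup_k|\mu_{n_k}(f-g)|+|\E(f-g|\I)|.
\]
By Theorem \ref{weakmax}, the right side exceeds $2\lambda$ on a set of measure at most $13\lambda^{-1}\|f-g\|_1$. This can be made arbitrarily small for each $\lambda>0$, so $\mu_{n_k}f\to\E(f|\I)$ a.e.

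For a general $\sigma$-finite $m$, fix $\lambda,\delta>0$. Choose $f'\in L^1\cap L^2$ with $\|f-f'\|_1<\delta$, and $g\in D$ with $\|f'-g\|_2^2<\lambda\delta$. Cutting $f'-g$ at height $\lambda$, we obtain $f=g+a+b$ with $\|a\|_1<2\delta$ and $|b|\leq\lambda$. Then
\[
\limsup_{k,l\to\infty}|\mu_{n_k}f-\mu_{n_l}f|\leq2\sup_k|\mu_{n_k}a|+2\lambda\qquad\text{a.e.},
\]
and the right side exceeds $4\lambda$ on a set of measure at most $24\delta/\lambda$. Letting $\delta\to0$ and then $\lambda\to0$ proves the corollary.

\section{Extension: Actions of Countable Groups}
Finally, we prove Theorem \ref{groups}. Fix a probability measure $p$ on $\Gamma$ with $p(t)>0$ for all $t$, and put $Pf(x):=\sum_tp(t)f(tx)$. Since
\[
\mu_n(Ph)(x)=\sum_{s,t}\mu_n(s)p(t)h(tsx)=(p\ast\mu_n)h(x),
\]
the estimate (\ref{ltwo}) holds in every action with
\[
\epsilon_n:=\|\mu_n-p\ast\mu_n\|_*\leq\sum_tp(t)\|\mu_n-\delta_t\ast\mu_n\|_*.
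\]
The right side tends to 0 by dominated convergence. From (\ref{ltwo}) onward, Sections 2 and 3 used only that $p$ is strictly positive and that each map $\tau^j$ preserves $m$. They therefore apply word for word, with $s\in\Gamma$ in place of $j\in\Z$ and $sx$ in place of $\tau^jx$.

\begin{remark}
If $\{F_n\}$ is a left F\o lner sequence and $\mu_n=|F_n|^{-1}\one_{F_n}$, then $\|\mu_n-\delta_t\ast\mu_n\|_1\to0$. So Theorem \ref{groups} recovers, for countable groups, the consequence of Lindenstrauss's theorem \cite{Li} that every F\o lner sequence has a subsequence satisfying the pointwise ergodic theorem in $L^1$. It does not recover his result for all tempered sequences. Chakraborty, Xia and Zacharias \cite{CXZ} obtain the subsequence statement for two-sided F\o lner sequences by a different use of a Markov operator, dominating the averages by its Ces\`aro means, and Bikram, Kundu, Hariharan and Saha \cite{BKHS} prove it for Reiter sequences. Those two papers allow locally compact groups and noncommutative spaces, but they require asymptotic invariance in the $L^1$ norm, which is more restrictive than the hypothesis here.
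\end{remark}

\end{document}
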